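\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\sone}{\mathsf{S}^1_2}
\newcommand{\stwo}{\mathsf{S}^2_2}
\newcommand{\tone}{\mathsf{T}^1_2}
\newcommand{\ti}{\mathsf{T}^i_2}
\newcommand{\mini}{\mathsf{Min}}
\newcommand{\pls}{\mathsf{PLS}}
\newcommand{\lst}{\mathsf{List}}
\newcommand{\pth}{\mathsf{Path}}
\newcommand{\ot}{\mathsf{OT}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\q}{\mathbb{Q}}

\begin{document}

\title{On collapsing functions in bounded arithmetic}
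\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003, Beckmann, Pollett and Buss showed that the weak theory $\tone$ proves the usual notations for $\varepsilon_0$ and $\Gamma_0$ to be well founded on bounded domains. As a consequence, polynomial local search does not become more powerful if its costs are ordinals below $\Gamma_0$. Their work leaves open what happens for impredicative notation systems.

In this article, we prove both results for the notation systems of Rathjen and Weiermann and of Buchholz. They hold even if terms may share subterms, which can shorten notations exponentially.

Moreover, we treat the collapse of an arbitrary polynomial-time dilator $D$. Over $\stwo$, bounded well foundedness passes from $D(\n)$ to the Bachmann-Howard fixed point of $D$ and to its $\nu$-fixed points. Without bounds, the corresponding principles are equivalent to $\Pi^1_1$-comprehension and $\Pi^1_1$-transfinite recursion.
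\end{abstract}

\maketitle

\section{Introduction}

Since Gentzen, the strength of a theory has been measured by the notation systems that it proves to be well founded. Already $\varepsilon_0$ is too large for Peano arithmetic. The picture changes if we only ask for least elements among the notations of a given length. There are finitely many of those, so any theory with enough induction finds the least one. But there are exponentially many, and this makes the question meaningful for the theories $\mathsf{S}^i_2$ and $\ti$ of \emph{bounded arithmetic} (cf.~\cite{Buss86}).

\begin{definition}
Let $(A,\leq_A)$ be a polynomial-time linear preorder. The scheme $\mini_i(A)$ consists of the following statements for all $\Sigma^b_i$-formulas $\varphi(x)$, possibly with parameters: For any number $b$, if the set
\begin{equation*}
\{x\leq b \mid x\in A \text{ and } \varphi(x)\}
\end{equation*}
is non-empty, then it has a least element with respect to $\leq_A$. We write $\mini(A)$ for $\mini_1(A)$ and call it the \emph{bounded well foundedness} of $A$.
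\end{definition}

For the natural numbers, this scheme axiomatizes $\tone$ over $\sone$. For a linear order given by an oracle, it is not provable in $\tone$ (cf.~\cite{CK98}). Thus, one might hope that larger and larger notation systems lead to stronger and stronger principles. Beckmann, Pollett and Buss showed in \cite{BPB03} that this does not happen at the beginning: $\tone$ proves the bounded well foundedness of the usual notations for $\varepsilon_0$ and for $\Gamma_0$.

This has a counterpart in complexity theory. A problem of \emph{polynomial local search} consists of a polynomial-time set of polynomially long solutions for each input, together with polynomial-time functions that give an initial solution, a neighbor of each solution, and a cost in $\n$. The task is to find a solution whose neighbor is not cheaper (cf.~\cite{JPY88}). We write $\pls$ for the class of these problems, and we speak of \emph{local search with costs in $A$} if $\n$ is replaced by $A$. By \cite{BPB03}, costs below $\Gamma_0$ do not enlarge $\pls$.

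The ordinal $\Gamma_0$ is the traditional limit of predicativity. The standard notation systems for impredicative theories use \emph{collapsing functions}, and to our knowledge, it has remained open whether the results of \cite{BPB03} extend to them. Two examples are the system $\ot(\vartheta)$ of Rathjen and Weiermann for the Bachmann-Howard ordinal (cf.~\cite{RW93}) and the system $\ot(\psi)$ of Buchholz, which reaches the ordinal of $\Pi^1_1$-comprehension with bar induction (cf.~\cite{Buchholz86}).

We answer this question in a strong form. All terms in this paper are presented as \emph{graphs}, in which a subterm that occurs many times may be stored once. For example, the terms
\begin{equation*}
t_0:=0,\qquad t_{n+1}:=\omega^{t_n}+\omega^{t_n}
\end{equation*}
have exponential length, but $t_n$ is given by a graph with $n+1$ nodes. Any ordinary term is such a graph, so our results include the usual presentation. Let us call a polynomial-time linear preorder $A$ \emph{feasible} if there is a polynomial-time function $c$ into binary strings such that $\sone$ proves
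\begin{equation*}
x\leq_A y \quad\Longleftrightarrow\quad c(x)\leq_{\mathrm{lex}}c(y)
\end{equation*}
for all $x,y\in A$. Our first main result is the following:

\begin{theorem}\label{thm:concrete}
Let $A$ be $\ot(\vartheta)$ or $\ot(\psi)$, with terms presented as graphs.
\begin{enumerate}[label=(\alph*)]
\item The preorder $A$ is feasible.
\item For $i\geq1$, the scheme $\mini_i(A)$ is equivalent to $\ti$ over $\sone$.
\item Every problem of local search with costs in $A$ lies in $\pls$.
\end{enumerate}
\end{theorem}

One may still suspect that this depends on the particular terms that are collapsed. A general form of collapsing is provided by Girard's \emph{dilators}, which are uniform transformations of well orders (cf.~\cite{Girard81}). Freund associated a \emph{Bachmann-Howard fixed point} $\vartheta(D)$ to each dilator $D$ and proved that the well foundedness of all these orders is equivalent to $\Pi^1_1$-comprehension (cf.~\cite{Freund19,Freund20}). Freund and Rathjen introduced the \emph{$\nu$-fixed points} $\psi_\nu(D)$ for well orders $\nu$, for which the same statement is equivalent to $\Pi^1_1$-transfinite recursion (cf.~\cite{FR23}). Our second main result shows that nothing of this strength remains on bounded domains:

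\begin{theorem}\label{thm:general}
Let $D$ be a polynomial-time predilator and $\nu$ a polynomial-time linear order.
\begin{enumerate}[label=(\alph*)]
\item The theory $\stwo+\mini(D(\n))$ proves $\mini(\vartheta(D))$.
\item The theory $\stwo+\mini(D(\n))+\mini(\nu)$ proves $\mini(\psi_\nu(D))$.
\end{enumerate}
In either case, if $\tone$ proves the assumed schemes, then it proves the conclusion, and local search with costs in the fixed point reduces to $\pls$.
\end{theorem}

The proofs combine three constructions. First, we turn a comparison by $\vartheta$ into a lexicographic comparison of nested lists. This is a syntactical form of the way in which Freund and Rathjen obtain a Bachmann-Howard fixed point of $D$ from a $1$-fixed point of $\omega\circ D$ (cf.~\cite[Section~4]{FR23}; see \cite{Uftring23} for applications to concrete notation systems). It duplicates subterms, so that we are led to graphs even if we start with ordinary terms. Second, we write a graph as a short word by referring back to subterms that were already written, as in dictionary compression (cf.~\cite{ZL78}). The new point is a way of doing this that preserves the order. Third, we give a polynomial-time version of Girard's description of dilators by dendroids (cf.~\cite{Girard81}).

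The paper is organized as follows:

In Section~\ref{sec:min}, we collect some facts on bounded well foundedness.

In Section~\ref{sec:lists}, we embed nested lists with shared subterms into words.

In Section~\ref{sec:path}, we define a general path order and embed it into nested lists.

In Section~\ref{sec:concrete}, we apply this to notation systems and prove Theorem~\ref{thm:concrete}.

In Section~\ref{sec:dilators}, we show that every polynomial-time predilator is lexicographic.

In Section~\ref{sec:fixed}, we consider its fixed points and prove Theorem~\ref{thm:general}.

\section{Minimization in bounded arithmetic}\label{sec:min}

As usual, we add symbols for polynomial-time functions to the language. We identify finite objects with their codes. The theory $\mathsf{S}^i_2$ has induction up to lengths $|b|$ for $\Sigma^b_i$-formulas, and $\ti$ has full induction for these formulas. We use the following results for $i\geq1$:
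\begin{itemize}
\item Over $\sone$, the scheme $\mini_i(\n)$ is equivalent to $\ti$. Also, $\stwo$ contains $\tone$ (cf.~\cite{Buss86}).
\item Every $\forall\Sigma^b_2$-sentence that is provable in $\stwo$ is provable in $\tone$ (cf.~\cite{Buss90}).
\item If $\tone$ proves $\forall x\exists y\,\varphi(x,y)$ for a $\Sigma^b_1$-formula $\varphi$, then the search for such a $y$ reduces to a problem in $\pls$ (cf.~\cite{BK94}).
\end{itemize}

By a \emph{polynomial-time linear preorder}, we mean a polynomial-time set with a polynomial-time relation that is reflexive, transitive and total, provably in $\sone$. We write $\approx$ for the associated equivalence. An \emph{embedding} $f:A\to B$ is a polynomial-time function such that $\sone$ proves $x\leq_Ay\Leftrightarrow f(x)\leq_Bf(y)$. In the sum $A+B$, all of $A$ lies below all of $B$. The preorder $A^*$ consists of all finite words over $A$. They are compared at the first position with inequivalent letters. If there is no such position, then they are compared by length.

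\begin{lemma}\label{lem:feasible}
\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If $A$ embeds into $B$, then $\sone+\mini_i(B)$ proves $\mini_i(A)$.
\item The order $\n$ is feasible. If $A$ and $B$ are feasible, then so are $A+B$ and $A^*$.
\item If $A$ is feasible, then $\ti$ proves $\mini_i(A)$, and every problem of local search with costs in $A$ lies in $\pls$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the image of a bounded $\Sigma^b_i$-set under an embedding is again a bounded $\Sigma^b_i$-set. Any preimage of its least element is as required.

For (b), we code a number with $k$ binary digits by $1^k0$ followed by these digits. For a sum, we put one bit in front of the given codes. For words, let $\widehat w$ result from the string $w$ by replacing each bit $a$ by $1a$ and appending $0$. If $w<_{\mathrm{lex}}w'$ holds, then $\widehat w$ has a $0$ and $\widehat{w'}$ has a $1$ at the first position where they differ. Hence, we can code a word $x_0\dots x_{k-1}$ by the concatenation of the strings $\widehat{c(x_j)}$.

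For (c), let $p$ be a polynomial with $|c(x)|\leq p(|b|)$ for $x\leq b$. In $c(x)$, replace $0$ by $01$ and $1$ by $10$, and append zeros up to length $2p(|b|)$. Read the result as a number $v_b(x)$. For $x,y\leq b$ in $A$, we have $x\leq_Ay$ if and only if $v_b(x)\leq v_b(y)$. Thus, the argument for (a) derives $\mini_i(A)$ from $\mini_i(\n)$. In a local search problem, we choose a polynomial-time bound $b$ on the codes of all costs for the given input and compose the cost function with $v_b$.
\end{proof}

\begin{lemma}\label{lem:words}
The theory $\stwo+\mini(A)+\mini(B)$ proves $\mini(A+B)$, and the theory $\stwo+\mini(A)$ proves $\mini(A^*)$.
\end{lemma}

\begin{proof}
For the sum, we minimize in $A$ if the given set meets $A$, and in $B$ otherwise.

Let $S$ be a non-empty $\Sigma^b_1$-set of words with codes at most $b$. Write $x[j]$ for the word of the first $j$ letters of $x$, which is $x$ itself if $x$ has fewer letters. By induction on $j\leq|b|$, we prove the $\Sigma^b_2$-statement that some $x\in S$ satisfies $x[j]\leq y[j]$ for all $y\in S$. For $j=|b|$, this is our claim.

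The case $j=0$ is trivial. Given a witness $x$ for $j$, consider the $\Sigma^b_1$-set $S'$ of all $y\in S$ with $y[j]\approx x[j]$. If some element of $S'$ has at most $j$ letters, then it is a witness for $j+1$. Otherwise, $\mini(A)$ yields an element of $S'$ whose next letter is as small as possible. This element is a witness for $j+1$.
\end{proof}

\section{Lists with shared subterms}\label{sec:lists}

In this section and the next one, we fix a polynomial-time linear preorder $L$. A \emph{letter} is an element of $2+L$. In particular, we always have two letters $0<1$.

\begin{definition}
A \emph{graph} consists of \emph{nodes} $0,\dots,n-1$, where each node $t$ comes with a finite sequence of \emph{entries}. Each entry of $t$ is a letter or a node with a smaller index than $t$.

We compare entries by recursion: Letters lie below nodes. Two letters are compared in $2+L$. Two nodes are compared lexicographically by their sequences of entries.

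The preorder $\lst(L)$ consists of all graphs with a distinguished node. Two of them are compared in the disjoint union of their graphs.
\end{definition}

We reserve the symbols $<$, $\leq$, $\approx$ for this comparison and speak of \emph{indices} when we mean the numbering of the nodes. The table of all comparisons in a graph can be filled in polynomial time. By induction on $m$, it defines a linear preorder on the letters and the first $m$ nodes: In the step, each of the first $m+1$ nodes is a word over the preorder from the induction hypothesis.

All inductions in this section and the next two concern a polynomial-time property of the nodes of a fixed graph, or of the steps of a fixed computation. Hence, they are available in $\sone$. An induction of this kind also shows that our constructions for a node $t$ are not affected by nodes that cannot be reached from $t$. Therefore, we may always assume that the nodes under consideration lie in one graph.

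We want to write a node as a word by listing its entries recursively. To keep the word short, a node that has been written before must be replaced by a reference. The difficulty is that such a reference has to be compared with a node that is written out in the other word. We solve this by announcing, for \emph{every} node, its position among the nodes that are already finished.

\begin{definition}\label{def:code}
Let $M:=\{\dashv\}+(2+L)+\n$, where $\dashv$ is a new least symbol. Given a node $t$, the word $w(t)\in M^*$ is printed by the following procedure. It maintains a stack of pairs $(u,j)$ and a sequence $F$ of nodes. At the start, the stack consists of $(t,0)$, and $F$ is empty. As long as the stack is not empty, let $(u,j)$ be its top.
\begin{enumerate}[label=(\roman*)]
\item If $u$ has exactly $j$ entries, print $\dashv$, remove the top, and append $u$ to $F$.
\item Otherwise, let $e$ be the entry of $u$ that follows the first $j$ entries, and replace $j$ by $j+1$.
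\begin{itemize}
\item If $e$ is a letter, print $e$.
\item If $e$ is a node, let $r$ be the number of positions in $F$ that hold a node $<e$. If $F$ contains a node $\approx e$, print $2r+1$. If not, print $2r$ and push $(e,0)$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{proposition}[$\sone$]\label{prop:lists}
The map $w$ is an embedding of $\lst(L)$ into $M^*$.
\end{proposition}

\begin{proof}
We first bound the running time. The indices of the nodes on the stack decrease from bottom to top. A node that leaves the stack enters $F$ and is never pushed again. Thus, each node is pushed at most once. Write $\ell(u)$ for the number of entries of $u$. The sum of $\ell(u)+1$ over all $u$ in $F$, plus the sum of all counters on the stack, grows by one in each step. So the number of steps is at most the number of nodes plus the number of entries in the graph.

Next, we observe how the printed number depends on the node $e$, for a fixed sequence $F$. Equivalent nodes yield the same number. Assume $e<e'$, and let $r\leq r'$ be the associated counts. If $e$ yields $2r$, then $e'$ yields at least $2r$. If $e$ yields $2r+1$, then we have $r'\geq r+1$, so $e'$ yields a larger number. Hence:
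\begin{equation}\label{eq:monotone}
\parbox{0.85\linewidth}{The printed symbol is a weakly increasing function of the entry $e$, and two nodes that yield the same odd number are equivalent.}\tag{$*$}
\end{equation}
Here, we regard a missing entry as the least possibility, for which $\dashv$ is printed.

Now, we run the procedure for two nodes $s$ and $t$ in parallel. We claim that the following holds as long as the symbols printed so far are equivalent:
\begin{enumerate}
\item The two sequences $F$ have the same length and equivalent members at each position.
\item The two stacks have the same height and the same counters.
\item If $(u,j)$ and $(v,j)$ are the tops, then $u$ and $v$ agree up to $\approx$ on their first $j$ entries.
\item If $(u,j)$ and $(v,j)$ lie on the same level below the top, then $u$ and $v$ agree up to $\approx$ on their first $j-1$ entries, and their $j$-th entries are the nodes on the next level.
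\end{enumerate}
This is true at the start. Assume that both runs print equivalent symbols in the next step. If these are letters, or the same odd number, then the entries that were read are equivalent by (1) and~\eqref{eq:monotone}, and only the top counters change. If they are the same even number, then both runs push the entry that they have read. If both are $\dashv$, then the top nodes are equivalent by (3). They are appended to the sequences $F$, and (4) turns into (3) for the level below. In all cases, the claim is preserved.

If the runs never print inequivalent symbols, then they stop at the same time by (2). The last step removes $s$ and $t$, so we get $s\approx t$.

Otherwise, consider the first step with inequivalent symbols, and assume that the run for $s$ prints the smaller one. Let $(u,j)$ and $(v,j)$ be the tops before this step. By (1) and~\eqref{eq:monotone}, the next entry of $u$ is missing or smaller than the next entry of $v$, which exists. Together with (3), this yields $u<v$. Using (4), the inequality passes down the stacks, level by level. We arrive at $s<t$.

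Thus, $w(s)\approx w(t)$ implies $s\approx t$, and $w(s)<w(t)$ implies $s<t$. Since both preorders are linear, $w$ is an embedding.
\end{proof}

\section{From path orders to lists}\label{sec:path}

A collapsing function like $\vartheta$ forces its value to lie above certain subterms, whatever the lexicographic comparison says. We capture this by a variant of the lexicographic path order of Kamin and L\'evy (cf.~\cite{KL80}) in which only some entries have this effect.

\begin{definition}
An entry of a node is \emph{principal} if it is a node and directly follows the letter $1$. We define a relation $\prec$ on nodes by recursion on the sum of their indices, where $s\preceq t$ abbreviates that $s\prec t$ or $s\approx t$ holds. We have $s\prec t$ if and only if one of the following is true:
\begin{enumerate}[label=(P\arabic*)]
\item We have $s\preceq u$ for some principal entry $u$ of $t$.
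\item We have $u\prec t$ for all principal entries $u$ of $s$, and $s\prec_{\mathrm{lex}}t$.
\end{enumerate}
Here, $s\prec_{\mathrm{lex}}t$ refers to the lexicographic comparison of the sequences of entries, where nodes are compared by $\prec$ and letters are treated as before. We write $\pth(L)$ for the set of graphs with a distinguished node, equipped with $\preceq$.
\end{definition}

Again, the relation is computed by filling a table. That it is a linear preorder will follow from Proposition~\ref{prop:path}.

Consider a weakly descending sequence $a$ of nodes and a node $k$. We let $a\oplus k$ result from $a$ by deleting all members $<k$ and then appending $k$. This sequence is again weakly descending. The operation imitates the ordinal sum $\alpha+\omega^\kappa$.

\begin{lemma}[$\sone$]\label{lem:sum}
Let $a$ and $b$ be weakly descending sequences, compared lexicographically.
\begin{enumerate}[label=(\alph*)]
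\item We have $a<a\oplus k$.
\item If $a<b$ holds and the last member of $b$ is $\geq k$, then we have $a\oplus k\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), either $a\oplus k$ is a proper extension of $a$, or the first deleted member of $a$ is replaced by the larger node $k$.

For (b), let $j$ be the first position at which $a$ has ended or $a_j<b_j$ holds. All members of $b$ are $\geq k$, so none of the first $j$ members of $a$ is deleted. If $a_j$ exists and is not deleted, then we get $a\oplus k<b$ at position $j$. Otherwise, $a\oplus k$ is equivalent to $\langle b_0,\dots,b_{j-1},k\rangle$. In view of $k\leq b_j$, this sequence is $\leq b$.
\end{proof}

\begin{proposition}[$\sone$]\label{prop:path}
The relation $\preceq$ is a linear preorder with equivalence $\approx$, and $\pth(L)$ embeds into $\lst(L)$.
\end{proposition}

\begin{proof}
Given a graph, we build a new graph with two nodes $K(t)$ and $E(t)$ for each old node $t$, in the order of the indices. We do not distinguish between a new node and its sequence of entries.
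\begin{itemize}
\item The node $K(t)$ results from $t$ by replacing each entry $u$ that is a node by $E(u)$.
\item Let $A(t)$ be a $\leq$-largest of the sequences $E(u)$ for the principal entries $u$ of $t$. If there are no principal entries, let $A(t)$ be empty. We put
\begin{equation*}
E(t):=A(t)\oplus K(t).
\end{equation*}
\end{itemize}
Each $E(t)$ is a non-empty, weakly descending sequence of nodes of the form $K(u)$, and its last member is $K(t)$. It has at most one member more than $A(t)$. So its length is bounded by the number of old nodes, and the construction takes polynomial time.

By induction on the sum of the indices of $s$ and $t$, we prove
\begin{equation*}
s\approx t\ \Leftrightarrow\ E(s)\approx E(t)\qquad\text{and}\qquad s\prec t\ \Leftrightarrow\ E(s)<E(t).
\end{equation*}
The induction hypothesis shows that $s\approx t$ is equivalent to $K(s)\approx K(t)$, and that $s\prec_{\mathrm{lex}}t$ is equivalent to $K(s)<K(t)$.

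If $s\approx t$ holds, then the principal entries of $s$ and $t$ correspond. We get $A(s)\approx A(t)$ and, hence, $E(s)\approx E(t)$. Conversely, $E(s)\approx E(t)$ yields $K(s)\approx K(t)$ by a look at the last members.

For the second equivalence, the induction hypothesis turns the definition of $s\prec t$ into
\begin{equation}\label{eq:path}
E(s)\leq A(t)\quad\text{or}\quad\bigl(A(s)<E(t)\text{ and }K(s)<K(t)\bigr).\tag{$**$}
\end{equation}
This is also correct if $s$ or $t$ has no principal entries, since $E(s)$ and $E(t)$ are not empty. In the first case of \eqref{eq:path}, part (a) of Lemma~\ref{lem:sum} yields $E(s)<E(t)$. In the second case, part (b) yields $E(s)\leq E(t)$. This inequality is strict because the last members are inequivalent.

Finally, assume $E(s)<E(t)$ and that the first case of \eqref{eq:path} fails, i.e., that we have $A(t)<E(s)$. If $K(s)\geq K(t)$ was true, then part (b) would give the contradiction
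\begin{equation*}
E(t)=A(t)\oplus K(t)\leq E(s).
\end{equation*}
Thus, we have $K(s)<K(t)$. Together with $A(s)<E(s)<E(t)$, this is the second case of \eqref{eq:path}.
\end{proof}

Note that $A(t)$ is used twice in $E(t)$: It occurs inside $K(t)$, and an initial part of it is copied. Without sharing, the size could double at each level of nesting.

\begin{corollary}\label{cor:main}
If $L$ is feasible, then so are $\lst(L)$ and $\pth(L)$. For any $L$, the theory $\stwo+\mini(L)$ proves $\mini(\lst(L))$ and $\mini(\pth(L))$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:lists} and~\ref{prop:path}, both preorders embed into $M^*$, where $M$ is the sum of a finite order, $L$, and $\n$. Now, apply Lemmas~\ref{lem:feasible} and~\ref{lem:words}.
\end{proof}

\begin{example}
Consider the lexicographic path order on the ground terms over a finite, linearly ordered signature $L$. If we translate $f(t_1,\dots,t_k)$ into the node $\langle f,1,t_1,\dots,1,t_k\rangle$, then its defining clauses become (P1) and (P2). Hence, this order is feasible.
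\end{example}

\section{Impredicative notation systems}\label{sec:concrete}

We recall the system of Rathjen and Weiermann (cf.~\cite{RW93}).

\begin{definition}
The terms of $\ot(\vartheta)$ are generated as follows, simultaneously with their order:
\begin{enumerate}[label=(\roman*)]
\item The symbol $\Omega$ is a term, and $\vartheta\sigma$ is a term for any term $\sigma$. We call these the \emph{$\varepsilon$-terms}.
\item For $n\geq0$ and terms $\gamma_0\geq\dots\geq\gamma_{n-1}$, the \emph{sum} $\omega^{\gamma_0}+\dots+\omega^{\gamma_{n-1}}$ is a term, unless $n=1$ holds and $\gamma_0$ is an $\varepsilon$-term.
\end{enumerate}
We put $C(\Omega):=\emptyset$ and $C(\vartheta\sigma):=\{\vartheta\sigma\}$. For a sum, $C$ is the union of the sets $C(\gamma_j)$. The strict inequalities are precisely the following:
\begin{itemize}
\item We always have $\vartheta\sigma<\Omega$.
\item We have $\vartheta\sigma<\vartheta\tau$ if $\vartheta\sigma\leq u$ holds for some $u\in C(\tau)$, or if we have $\sigma<\tau$ and $u<\vartheta\tau$ for all $u\in C(\sigma)$.
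\item Two sums are compared lexicographically by their exponents.
\item Let $\varepsilon$ be an $\varepsilon$-term and $\sigma$ a sum as in (ii). We have $\varepsilon<\sigma$ if $n>0$ and $\varepsilon\leq\gamma_0$ hold. We have $\sigma<\varepsilon$ if $n=0$ or $\gamma_0<\varepsilon$ holds.
\end{itemize}
\end{definition}

The terms below $\Omega$ represent the Bachmann-Howard ordinal. In a graph presentation, each node carries one of the three kinds of term and points to earlier nodes for its immediate subterms. Then, each $C(\sigma)$ is a set of nodes. Equality of the denoted terms, the order, and the conditions in (ii) are decided by filling tables.

\begin{proposition}[$\sone$]\label{prop:theta}
The system $\ot(\vartheta)$ embeds into $\pth(\emptyset)$.
\end{proposition}

\begin{proof}
We translate each node $\sigma$ into a node $\sigma^\circ$:
\begin{align*}
(\omega^{\gamma_0}+\dots+\omega^{\gamma_{n-1}})^\circ&:=\langle0,1,\gamma_0^\circ,\dots,1,\gamma_{n-1}^\circ\rangle,\\
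(\vartheta\sigma)^\circ&:=\langle1,0,\sigma^\circ,1,u_0^\circ,\dots,1,u_{m-1}^\circ\rangle,\\
\Omega^\circ&:=\langle1,1\rangle.
\end{align*}
Here, $u_0^\circ\prec\dots\prec u_{m-1}^\circ$ lists the translations of the members of $C(\sigma)$ without equivalent repetitions. The principal entries are the $\gamma_j^\circ$ and the $u_j^\circ$, while the entry $\sigma^\circ$ in the second line is not principal. With respect to $\prec_{\mathrm{lex}}$, sums come first, then $\vartheta$-terms, and then $\Omega$.

An induction shows that two nodes denote the same term if and only if their translations are equivalent, since equal terms $\sigma$ have equal sets $C(\sigma)$. By induction on the sum of the indices, we now prove that the translation preserves and reflects the strict order. We freely use that $\preceq$ is a linear preorder.

For two terms $\vartheta\sigma$ and $\vartheta\tau$, the relation $\prec_{\mathrm{lex}}$ between the translations holds if and only if $\sigma^\circ\prec\tau^\circ$ does. Thus, (P1) and (P2) are the two alternatives in the definition of $\vartheta\sigma<\vartheta\tau$.

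All members $u$ of $C(\sigma)$ are $\vartheta$-terms, so the induction hypothesis gives $u^\circ\prec\Omega^\circ$. We obtain $(\vartheta\sigma)^\circ\prec\Omega^\circ$ by (P2), and the converse inequality fails.

Let $\varepsilon$ be an $\varepsilon$-term and $\sigma$ a sum. Then, $\varepsilon^\circ\prec\sigma^\circ$ can only hold by (P1). Since the exponents descend, this means that $\sigma$ is not empty and that $\varepsilon^\circ\preceq\gamma_0^\circ$ holds. In all other cases, we have $\sigma^\circ\prec\varepsilon^\circ$. Both agree with the definition.

Finally, let $\sigma$ and $\tau$ be sums with exponents $\gamma_j$ and $\delta_j$. If $\sigma<\tau$ holds, then we have $\sigma^\circ\prec_{\mathrm{lex}}\tau^\circ$ and $\gamma_j^\circ\preceq\gamma_0^\circ\preceq\delta_0^\circ\prec\tau^\circ$ for all exponents of $\sigma$. So (P2) yields $\sigma^\circ\prec\tau^\circ$. If $\sigma<\tau$ fails, then the terms are equal or we have $\tau<\sigma$. Hence, $\sigma^\circ\prec\tau^\circ$ fails as well.
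\end{proof}

Buchholz's terms (cf.~\cite{Buchholz86}) are finite, possibly empty sequences
\begin{equation*}
a=(D_{v_0}a_0,\dots,D_{v_{n-1}}a_{n-1})
\end{equation*}
with $v_j\leq\omega$ and terms $a_j$. They are compared lexicographically, where $D_ua<D_vb$ holds if we have $u<v$, or $u=v$ and $a<b$. A term belongs to $\ot(\psi)$ if all sequences in it are weakly descending and each subterm $D_va$ satisfies the following condition: We have $b<a$ for every $D_ub$ that is reached from $a$ by passing only through symbols $D_{u'}$ with $u'\geq v$, including $D_u$ itself. On graphs, this is decided in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:concrete}]
The order $\omega+1$ is feasible by Lemma~\ref{lem:feasible}. Translating the term $a$ above into the node $\langle v_0,a_0,\dots,v_{n-1},a_{n-1}\rangle$ embeds $\ot(\psi)$ into $\lst(\omega+1)$, as the two recursive comparisons coincide. Together with Proposition~\ref{prop:theta} and Corollary~\ref{cor:main}, this proves (a). By Lemma~\ref{lem:feasible}, we get (c) and the provability of $\mini_i(A)$ in $\ti$.

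For the remaining direction of (b), it suffices to embed $\n$ into $A$. In $\ot(\vartheta)$, let $\overline j$ be the sum of $j$ copies of $\omega^0$, where $0$ is the empty sum. We map a number $2^{j_0}+\dots+2^{j_{n-1}}$ with $j_0>\dots>j_{n-1}$ to $\omega^{\overline{j_0}}+\dots+\omega^{\overline{j_{n-1}}}$. This takes polynomial time, and both sides are compared lexicographically by their exponents. In $\ot(\psi)$, we do the same with $D_0$ in the place of $\omega^{(\cdot)}$.
\end{proof}

\section{Polynomial-time predilators}\label{sec:dilators}

By Girard's normal form theorem, each element of $D(X)$ for a dilator $D$ is given by a unique constructor and an increasing tuple of arguments from $X$ (cf.~\cite{Girard81}). We take this as our definition.

\begin{definition}
A \emph{polynomial-time predilator} $D$ has a polynomial-time set of \emph{constructors} $\sigma$, each with a polynomial-time computable arity $k\leq|\sigma|$. Let $D(\n)$ be the set of all expressions $\sigma(a)$, where $a=(a_0,\dots,a_{k-1})$ is a strictly increasing tuple of numbers and $k$ is the arity of $\sigma$. We require a polynomial-time relation $<$ on $D(\n)$ for which $\sone$ proves the following:
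\begin{enumerate}[label=(\roman*)]
\item It is a strict linear order.
\item (Invariance) Whether $\sigma(a)<\tau(b)$ holds only depends on $\sigma$, $\tau$, and the relative order of the members of $a$ and $b$.
\item (Monotonicity) We have $\sigma(a)\leq\sigma(b)$ if $a_l\leq b_l$ holds for all $l$.
\end{enumerate}
\end{definition}

By invariance, we obtain a linear order $D(X)$ for any linear order $X$. We call $D$ a \emph{dilator} if it preserves well foundedness, but we will never need this property. Monotonicity is part of Girard's definition of predilators, and it holds for every dilator. In this section, we work in $D(\q)$.

Our goal is to show that expressions are compared like words in which arguments alternate with labels. For dilators in set theory, this is Girard's representation by dendroids. We give a direct proof, since we need to compute the labels and to argue in $\sone$.

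\begin{definition}
Let $\sigma$ have arity $k$. For $i<k$, let $\sigma^i$ be the expression $\sigma(a)$ with $a_i=2i+1$ and $a_l=2l$ for $l\neq i$. We say that $i$ has \emph{higher priority} than $j$ if $\sigma^i>\sigma^j$ holds.
\end{definition}

This is a linear order on the positions of $\sigma$, and it can be computed in polynomial time.

\begin{lemma}[$\sone$]\label{lem:priority}
Let $i$ be the position of highest priority at which $a$ and $b$ differ. If $a_i<b_i$ holds, then we have $\sigma(a)<\sigma(b)$.
\end{lemma}

\begin{proof}
Let us call two tuples $c$ and $d$ \emph{close} if $\max(c_l,d_l)<\min(c_{l+1},d_{l+1})$ holds for all $l<k-1$. Assume that close tuples differ exactly at $i$ and $j$, with $c_i<d_i$ and $c_j>d_j$. Then, $\sigma(c)$ and $\sigma(d)$ are in the same relative position as $\sigma^j$ and $\sigma^i$. Thus, we have $\sigma(c)<\sigma(d)$ if $i$ has higher priority than $j$.

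We connect $a$ and $b$ by small moves. By invariance, we may assume that all their members lie in $\{0,\dots,2k-1\}$. For $m\leq8k$, put
\begin{equation*}
a^m:=a+\frac{m}{8k}\cdot(b-a).
\end{equation*}
Consecutive members of $a^m$ have distance at least $1$, and each member changes by less than $1/4$ between $a^m$ and $a^{m+1}$. Hence, all tuples that lie between $a^m$ and $a^{m+1}$ in each coordinate are strictly increasing and close to each other.

We pass from $a^m$ to $a^{m+1}$ in $k$ moves, one for each $j<k$. In move $j$, we raise coordinate $i$ by $(b_i-a_i)/(8k^2)$. If $j\neq i$ holds, we also set coordinate $j$ to its value in $a^{m+1}$. If no coordinate decreases, then the expression increases strictly by monotonicity. If coordinate $j$ decreases, then $a$ and $b$ differ at $j$. So $i$ has higher priority than $j$, and the expression increases by the first paragraph. Induction over all $8k^2$ moves yields $\sigma(a)<\sigma(b)$.
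\end{proof}

Consider a finite set $F\subseteq\q$. It divides the rest of $\q$ into open \emph{gaps}. An argument of an expression is \emph{free} if it does not lie in $F$. An \emph{$F$-variant} of an expression has the same constructor, the same arguments from $F$, and each free argument somewhere in its original gap. For expressions $\xi$ and $\zeta$, we define
\begin{equation*}
\xi\leq_F\zeta\quad:\Longleftrightarrow\quad\xi'\leq\zeta'\text{ for some $F$-variants $\xi'$ of $\xi$ and $\zeta'$ of $\zeta$.}
\end{equation*}
By monotonicity and invariance, it suffices to test one pair of variants, in which the free arguments of $\xi'$ lie below those of $\zeta'$ within each gap. So the relation is decidable in polynomial time.

Below, we use that an increasing map between finite subsets of $\q$ extends to any finite superset of its domain, by piecewise linear interpolation. Applying such a map to all arguments of two expressions does not change their comparison.

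\begin{lemma}[$\sone$]\label{lem:classes}
The relation $\leq_F$ is a linear preorder, and $\xi\leq\zeta$ implies $\xi\leq_F\zeta$. Assume that both $\xi\leq_F\zeta$ and $\zeta\leq_F\xi$ hold.
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ has no free arguments, then we have $\xi=\zeta$.
\item Let $x$ and $y$ be the free arguments of highest priority in $\xi$ and $\zeta$, respectively. If $x<y$ holds, then we have $\xi<\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each expression is a variant of itself. So $\xi\leq\zeta$ implies $\xi\leq_F\zeta$, and $\leq_F$ is reflexive and total. For transitivity, consider variants with $\xi'\leq\zeta'$ and $\zeta''\leq\eta''$. We apply an increasing map that fixes $F$ and sends $\zeta''$ to $\zeta'$. It sends $\eta''$ to a variant of $\eta$ that is $\geq\zeta'\geq\xi'$.

In (a), the only variant of $\xi$ is $\xi$. By invariance, it compares in the same way with all variants of $\zeta$. Thus, the assumption yields $\xi\leq\zeta$ and $\zeta\leq\xi$.

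For (b), choose variants $\xi'\leq\zeta'$, and let $x'$ and $y'$ be their arguments that correspond to $x$ and $y$. Since $x<y$ holds and gaps are open, there is an increasing map $g$ that fixes $F$ and satisfies $g(x)<x'$ and $y'<g(y)$. We extend it to all arguments of $\xi$ and $\zeta$. Now, $g\xi$ and $\xi'$ only differ in free arguments. The one of highest priority is smaller in $g\xi$, so Lemma~\ref{lem:priority} yields $g\xi<\xi'$. In the same way, we get $\zeta'<g\zeta$. We conclude $g\xi<g\zeta$ and, by invariance, $\xi<\zeta$.
\end{proof}

\begin{definition}
The preorder $L_D$ of \emph{labels} consists of all pairs $(\sigma,j)$, where $\sigma$ is a constructor and $j$ is at most its arity. Labels are first compared by $j$. To compare $(\sigma,j)$ and $(\tau,j)$, take a set $F$ with $j$ elements and expressions $\sigma(a)$ and $\tau(b)$, in each of which the $j$ arguments of highest priority form the set $F$. We put $(\sigma,j)\leq(\tau,j)$ if $\sigma(a)\leq_F\tau(b)$ holds.

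If $\xi$ has the constructor $\sigma$ and the arguments $x_1,\dots,x_k$ in the order of decreasing priority, then we put
\begin{equation*}
W(\xi):=\langle(\sigma,0),x_1,(\sigma,1),\dots,x_k,(\sigma,k)\rangle.
\end{equation*}
\end{definition}

Given $F$, the two expressions in this definition are unique up to $F$-variants. The choice of $F$ does not matter by invariance. So $L_D$ is a polynomial-time linear preorder by Lemma~\ref{lem:classes}.

\begin{proposition}[$\sone$]\label{prop:dendroid}
We have $\xi\leq\zeta$ if and only if $W(\xi)\leq W(\zeta)$ holds lexicographically.
\end{proposition}

\begin{proof}
Let $\xi$ and $\zeta$ have the constructors $\sigma$ and $\tau$. We read both words from the left. Assume that they are equivalent before the labels $(\sigma,j)$ and $(\tau,j)$. Then, the $j$ arguments of highest priority form the same set $F$ in both expressions.

If $(\sigma,j)<(\tau,j)$ holds, then $\zeta\leq_F\xi$ fails, so we have $\xi<\zeta$. The case $(\tau,j)<(\sigma,j)$ is symmetric. Now, assume that the labels are equivalent. If one of the words ends here, then part (a) of Lemma~\ref{lem:classes} yields $\xi=\zeta$. Otherwise, the words continue with the free arguments of highest priority. If these differ, then they decide the order of $\xi$ and $\zeta$ by part (b). If they are equal, then we continue with $j+1$.

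Hence, equivalent words belong to equal expressions, and a strictly smaller word belongs to a strictly smaller expression. The claim follows by linearity.
\end{proof}

\begin{lemma}\label{lem:labels}
The theory $\stwo+\mini(D(\n))$ proves $\mini(L_D)$.
\end{lemma}

\begin{proof}
Let $S$ be a non-empty $\Sigma^b_1$-set of labels with codes at most $b$. Choose the least $j$ that occurs in $S$. All arities in $S$ are smaller than $n:=|b|+1$. We put $F:=\{n,2n,\dots,jn\}$. For $(\sigma,j)\in S$, let $\xi_\sigma\in D(\n)$ be the expression with constructor $\sigma$ whose $j$ arguments of highest priority form $F$ and whose other arguments are the smallest available natural numbers in their gaps. There is enough room by the choice of $n$.

These expressions form a bounded $\Sigma^b_1$-set, which has a least element $\xi_\sigma$. For any $(\tau,j)\in S$, the inequality $\xi_\sigma\leq\xi_\tau$ implies $\xi_\sigma\leq_F\xi_\tau$. Thus, $(\sigma,j)$ is a least element of $S$.
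\end{proof}

\section{Collapsing arbitrary predilators}\label{sec:fixed}

We recall the notation systems for the fixed points of Freund (cf.~\cite{Freund20}) and of Freund and Rathjen (cf.~\cite{FR23}).

\begin{definition}
The system $\vartheta(D)$ contains a term $\vartheta\xi$ for each expression $\xi=\sigma(t_0,\dots,t_{k-1})$ whose arguments $t_0<\dots<t_{k-1}$ are previously generated terms. We have $\vartheta\xi<\vartheta\zeta$ if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item We have $\vartheta\xi\leq u$ for some argument $u$ of $\zeta$.
\item We have $u<\vartheta\zeta$ for all arguments $u$ of $\xi$, and $\xi<\zeta$ holds in $D(\vartheta(D))$.
\end{enumerate}
Similarly, the system $\psi^+_\nu(D)$ contains a term $\psi_\alpha\xi$ for each $\alpha\in\nu$ and each expression $\xi$ over previously generated terms. We have $\psi_\alpha\xi<\psi_\beta\zeta$ if $\alpha<\beta$ holds, or if we have $\alpha=\beta$ and $\xi<\zeta$. The suborder $\psi_\nu(D)$ consists of the terms in which every subterm $\psi_\alpha\xi$ satisfies the following \emph{range condition}: We have $\zeta<\xi$ for each $\psi_\beta\zeta$ that is reached from an argument of $\xi$ along a chain of subterms whose indices, including $\beta$, are all $\geq\alpha$.
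\end{definition}

On a graph, these relations are computed node by node. When we reach a node $t$, we check that the table for the earlier nodes is a linear preorder, so that expressions over these nodes can be compared in $D$. Then, we compare $t$ with each earlier node $s$, by recursion on the index of $s$. The next proof shows that the check never fails. The range condition is a matter of reachability in the graph. So everything is decided in polynomial time.

\begin{proposition}[$\sone$]\label{prop:fixed}
The system $\vartheta(D)$ embeds into $\pth(L_D)$, and $\psi^+_\nu(D)$ embeds into $\lst(\nu+L_D)$.
\end{proposition}

\begin{proof}
Let $\xi$ be an expression with $W(\xi)=\langle\ell_0,x_1,\ell_1,\dots,x_k,\ell_k\rangle$. We translate
\begin{equation*}
(\vartheta\xi)^\circ:=\langle\ell_0,1,x_1^\circ,\ell_1,\dots,1,x_k^\circ,\ell_k\rangle.
\end{equation*}
The principal entries of this node are precisely the translations of the arguments of $\xi$.

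By induction on the index of $t$, with a side induction on the index of a node $s$ that is not later than $t$, we show that the translation preserves and reflects equality and the strict order between $s$ and $t$. By the main induction hypothesis and Proposition~\ref{prop:path}, the nodes before $t$ form a linear preorder. Let $s$ and $t$ denote $\vartheta\xi$ and $\vartheta\zeta$. By invariance, Proposition~\ref{prop:dendroid} applies to the expressions $\xi$ and $\zeta$ over that preorder. The inserted letters $1$ occur at the same positions in both translations and do not affect their comparison. Hence, $\xi=\zeta$ is equivalent to $s^\circ\approx t^\circ$, and $\xi<\zeta$ is equivalent to $s^\circ\prec_{\mathrm{lex}}t^\circ$. The same holds with $s$ and $t$ exchanged. By the induction hypotheses, clauses (i) and (ii) now become (P1) and (P2).

For the second system, we translate
\begin{equation*}
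(\psi_\alpha\xi)^\circ:=\langle\alpha,\ell_0,x_1^\circ,\ell_1,\dots,x_k^\circ,\ell_k\rangle.
\end{equation*}
By the same induction and Proposition~\ref{prop:dendroid}, two such nodes are compared in $\lst(\nu+L_D)$ first by their elements of $\nu$ and then by their expressions. This is the order of $\psi^+_\nu(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:labels}, both theories prove $\mini(L_D)$. By Lemma~\ref{lem:words}, the second one also proves $\mini(\nu+L_D)$. Corollary~\ref{cor:main} yields the bounded well foundedness of $\pth(L_D)$ and $\lst(\nu+L_D)$, respectively. We obtain (a) and (b) from Proposition~\ref{prop:fixed} and Lemma~\ref{lem:feasible}.

Let $A$ be one of the two fixed points, and assume that $\tone$ proves the relevant schemes for $D(\n)$ and $\nu$. Then, $\stwo$ proves $\mini(A)$. Each instance of this scheme is a $\forall\Sigma^b_2$-sentence, so it is already provable in $\tone$.

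Finally, consider a problem of local search with costs in $A$. We build its defining conditions into the functions: Only strings within the length bound count as solutions, the initial solution always counts as one, a neighbor that is no solution is replaced by the current solution, and a cost outside of $A$ is replaced by a fixed element. This does not change the problem. Now, $\tone$ proves that the costs of the solutions form a non-empty bounded $\Sigma^b_1$-set. A solution of least cost has no cheaper neighbor. Thus, $\tone$ proves that the problem is total, and it reduces to $\pls$ by \cite{BK94}.
\end{proof}

We close with a remark on the scope of our results.

\begin{remark}
The assumption on $D(\n)$ in Theorem~\ref{thm:general} cannot be dropped in general. If all constructors have arity $0$, then $D(\n)$ is an arbitrary polynomial-time linear order, and $\vartheta(D)$ is a copy of it. In this case, the assumption and the conclusion of part (a) coincide.

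We have not treated the notation systems for recursively Mahlo ordinals and beyond, and we do not know whether they embed into a path order of the kind considered here.
\end{remark}

\end{document}
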